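\documentclass[12pt,reqno]{amsart}
\usepackage{amssymb,amsmath,mathrsfs,enumitem}
\usepackage[margin=1.1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}

\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Br}{Br}
\DeclareMathOperator{\Nm}{N}
\DeclareMathOperator{\Frob}{Frob}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\Aff}{\mathbb{A}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\TT}{\mathbb{T}}
\newcommand{\Gm}{\mathbb{G}_{\mathrm m}}
\newcommand{\QZ}{\QQ/\ZZ}
\newcommand{\A}{\mathbf{A}}
\newcommand{\HH}{\mathrm{H}}
\newcommand{\sB}{\mathscr{B}}
\newcommand{\sD}{\mathscr{D}}
\newcommand{\sE}{\mathscr{E}}
\newcommand{\sT}{\mathscr{T}}
\newcommand{\sV}{\mathscr{V}}
\newcommand{\sX}{\mathscr{X}}
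\newcommand{\sZ}{\mathscr{Z}}
\newcommand{\fo}{\mathfrak{o}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\fr}{\mathfrak{r}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\sm}{\mathrm{sm}}
\newcommand{\x}{\mathbf{x}}

\title[Weak approximation in families]{Weak approximation in families:\\ a criterion and the optimal exponent}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
For a family $X\to\PP^n$ over a number field with split fibres in codimension $1$ and a smooth point on each fibre in codimension $2$, we give a criterion for $100\%$ of the everywhere locally soluble fibres to fail weak approximation, together with a converse. In the setting of Bright, Browning and Loughran we reduce the number of exceptions of height at most $B$ from $O(B^{n+1}/\log B)$ to $O(B^{n+1/m})$, where $m$ is the order of a generic Brauer class, and we show that this bound is attained.
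\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

We study how often weak approximation holds among the members of a family of varieties over a number field $k$. Call a smooth projective geometrically integral $k$-variety $V$ \emph{unobstructed} if
$$V(\A_k)^{\Br}=V(\A_k)\neq\emptyset .$$
An everywhere locally soluble variety that satisfies weak approximation is unobstructed. For rationally connected varieties, a conjecture of Colliot-Th\'el\`ene predicts the converse.

By a \emph{family} we mean a dominant morphism $\pi:X\to\PP^n$, with $n\geq1$ and $X$ smooth, projective and geometrically integral over $k$, whose generic fibre $X_\eta$ is geometrically integral with $\Pic X_{\bar\eta}$ torsion-free. The last condition is harmless: without it no everywhere locally soluble smooth fibre satisfies weak approximation, by a theorem of Minchev (see \cite[\S4]{BBL}). Put $K=k(\PP^n)$. Let $U\subset\PP^n$ be the open set over which $\pi$ is smooth, let $H$ be the usual height, and set
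$$N(\pi,B)=\#\{P\in U(k): H(P)\leq B,\ X_P\text{ is unobstructed}\}.$$
There are $\asymp B^{n+1}$ points of height at most $B$, of which $O(B^n)$ lie outside $U$.

Bright, Browning and Loughran \cite[Thm.~1.6, Prop.~4.3]{BBL} proved that $N(\pi,B)\ll B^{n+1}/\log B$ if $\pi$ is flat and the following hold:
\begin{enumerate}[label=(\arabic*)]
\item $X(\A_k)\neq\emptyset$;
\item the fibres over points of codimension $1$ are geometrically integral;
\item each fibre over a point of codimension $2$ has a geometrically reduced component;
\item $\HH^1(k,\Pic\bar X)=0$;
\item $\Br\bar X=0$;
\item the map $\HH^2(k,\Pic\PP^n_{\bar k})\to\HH^2(k,\Pic\bar X)$ is injective;
\item one of the groups $\HH^1(K,\Pic X_{\bar\eta})$ and $\Br X_\eta/\Br K$ is non-zero.
\end{enumerate}
We ask what the right hypotheses are, and how many exceptions there can be.

\medskip

Both answers involve the \emph{generic Brauer group}
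$$\sB=\Br\big(X_\eta\times_K k(X)\big)/\Br k(X),$$
which contains the two groups in (7). Let $X^\sm$ be the smooth locus of $\pi$ and put $\widehat X=X^\sm\times_{\PP^n}(\Aff^{n+1}\setminus\{0\})$. There is a natural map $\Br\widehat X\to\sB$ (see \S\ref{s:generic}), whose image we denote by $\sB_0$. Recall that a scheme over a field is \emph{split} if it has a geometrically integral open subscheme.

\begin{theorem}\label{t:crit}
Let $\pi:X\to\PP^n$ be a family over $k$. Assume that:
\begin{enumerate}[label=(\roman*)]
\item $X(\A_k)\neq\emptyset$;
\item the fibres over points of codimension $1$ are split;
\item each fibre over a point of codimension $2$ meets $X^\sm$.
\end{enumerate}
Then the following hold.
\begin{enumerate}[label=(\alph*)]
\item If $\sB\neq\sB_0$, then $N(\pi,B)=o(B^{n+1})$, and $100\%$ of the everywhere locally soluble fibres have a Brauer--Manin obstruction to weak approximation.
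\item Suppose that $\sB=\sB_0$, that the fibres over points of codimension $1$ are reduced, and that $\HH^2(X_\eta,\mathscr O)=0$. Then either no smooth fibre over a rational point is unobstructed, or $N(\pi,B)\gg B^{n+1}$.
\end{enumerate}
\end{theorem}

Conditions (i) and (ii) are those under which a positive proportion of the fibres are everywhere locally soluble by \cite[Thm.~1.3]{BBL}. Thus part (a) dispenses with flatness, weakens (2) to splitness, and replaces (4)--(7) by one condition. Part (b) shows that this is the right condition. Indeed, take a family of rationally connected varieties satisfying (ii) and (iii), with reduced fibres in codimension $1$ and at least one unobstructed smooth fibre. Then $100\%$ of its everywhere locally soluble fibres are obstructed \emph{if and only if} $\sB\neq\sB_0$.

When (2) holds, the exceptions are far rarer than a logarithmic saving suggests.

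\begin{theorem}\label{t:power}
Let $\pi$ be a family satisfying (2) and (iii). If $\sB/\sB_0$ has an element of order $m\geq2$, then
$$N(\pi,B)\ll B^{n+1/m}.$$
\end{theorem}

\begin{corollary}\label{c:BBL}
Let $\pi$ be a flat family satisfying (1)--(7). Then $\sB_0=0$. Hence $N(\pi,B)\ll B^{n+1/m}$ whenever one of the groups in (7) has an element of order $m\geq2$. In particular $N(\pi,B)\ll B^{n+1/2}$.
\end{corollary}

Not even the order of magnitude of these bounds can be lowered.

\begin{theorem}\label{t:sharp}
Let $n\geq1$ and $m\geq2$, and suppose that $k$ contains the $m$th roots of unity. There is a flat family $\pi:X\to\PP^n$ satisfying (1)--(7), with $\Br X_\eta/\Br K\cong\ZZ/m\ZZ$, such that
$$N(\pi,B)\asymp B^{n+1/m}.$$
Moreover, $\gg B^{n+1/m}$ smooth fibres of height at most $B$ have a rational point and satisfy weak approximation.
\end{theorem}

Taking $m=2$, we see that $O(B^{n+1/2})$ is the optimal error term in \cite[Thm.~1.6]{BBL} for every $n$ and $k$. The last sentence of Theorem \ref{t:sharp} uses a fibration theorem of Harpaz, Skorobogatov and Wittenberg \cite{HSW}, and for $k\neq\QQ$ its extension in a preprint of Kai \cite{Kai}. Nothing else here depends on these results. We do not decide whether (iii) can be omitted, whether reducedness is needed in Theorem \ref{t:crit}(b), or whether roots of unity are needed in Theorem \ref{t:sharp}.

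\medskip

Let us compare our approach with earlier work. That a ramified Brauer class obstructs weak approximation goes back to Harari \cite{Har}. Its use at primes of bad reduction is due to Bright \cite{Bri15}, after a calculation of Colliot-Th\'el\`ene, Kanevsky and Sansuc \cite{CTKS}. The overall plan of our proof is that of \cite{BBL}, which Bright \cite{Bri18} adapted to the Hasse principle under (1)--(6). Much sharper counts for obstructions to the Hasse principle are known in particular families of diagonal surfaces \cite{GLN,San}. Santens \cite{San} interprets the constraints that arise there in terms of weak Campana points.

We depart from \cite{BBL} in two ways. First, an element of $\sB$ need not come from $\Br X_\eta$, but the difference of its values at two points does come from $\Br(X_\eta\times_KX_\eta)$. This lets us use ordinary residues, and makes reducible fibres accessible. Second, we use intersections of any multiplicity with the ramification divisor, not just transverse ones. An unobstructed fibre then forces a certain form to take a value that is nearly an $m$th power. We count these values by the determinant method of Bombieri and Pila \cite{BP} and Heath-Brown \cite{HB}, in the global form due to Salberger \cite{Sal} and refined by Walsh \cite{Wal}.

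In \S\ref{s:ex} we construct the families of Theorem \ref{t:sharp}. In \S\ref{s:strategy} we reduce Theorems \ref{t:crit}(a) and \ref{t:power} to three propositions. The algebraic arguments occupy \S\ref{s:alg}. The counting arguments, including the proof of Theorem \ref{t:crit}(b), occupy \S\ref{s:count}.

Throughout, $\fo$ is the ring of integers of $k$ and $d=[k:\QQ]$. We write $\|t\|$ for the largest absolute value of a conjugate of $t\in k$, and similarly for vectors. Standard facts on Brauer groups and residues can be found in \cite{CTS}.

\section{Examples}\label{s:ex}

In this section we prove Theorem \ref{t:sharp}, apart from the upper bound, which is Corollary \ref{c:BBL}. Fix a primitive $m$th root of unity $\zeta\in k$.

\subsection{The equations}
Put $\ell_0=x_0+\dots+x_n$, and $\ell_i=x_i$ for $1\leq i\leq n$. Let $a_i,b_i$, for $1\leq i\leq n+1$, be general linear forms in $\x=(x_0,\dots,x_n)$. Let
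$$\phi_1=u,\qquad \phi_2=u\,\frac{u-2^m}{u-1},\qquad \Sigma=\{0,1,2^m,\infty\},$$
and let $\Nm_h$ be the norm form of the algebra obtained by adjoining an $m$th root of $\phi_h$. We consider the system
\begin{equation}\label{e:system}
\begin{aligned}
\Nm_1(\xi_i)&=\ell_i/\ell_0 &&(1\leq i\leq n),\\
\Nm_2(\xi_i')&=(a_i-b_iu)/x_0 &&(1\leq i\leq n+1),\\
\ell_0\Nm_1(\xi_0)&=x_0\Nm_2(\xi_0')\neq0 .
\end{aligned}
\end{equation}
Let $\mathscr L$ be the list of the $5(n+1)$ forms $\ell_i$, $a_i$, $b_i$, $a_i-b_i$ and $a_i-2^mb_i$. By generality, these forms and $x_0$ are pairwise non-proportional. The main work is to find a model that is both smooth and flat.

\begin{proposition}\label{p:model}
The system \eqref{e:system} has a smooth projective geometrically integral model $X$, with a morphism $(\pi,u):X\to\PP^n\times\PP^1$, having the following properties.
\begin{enumerate}[label=(\alph*)]
\item The map $\pi$ is flat. Its fibres are geometrically reduced, and are geometrically integral over points of codimension at most $1$.
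\item Suppose that $u\notin\Sigma$ and $x_0\ell_0\cdots\ell_n\neq0$. If no $a_i-b_iu$ vanishes, the fibre over $(\x,u)$ is a smooth compactification of \eqref{e:system}. If exactly one vanishes, the fibre is reduced, and its geometric components are defined over the field obtained by adjoining $\phi_2^{1/m}$.
\item On the geometric fibre of $\pi$ over the generic point of $x_0=0$, the function $u$ has order $m$ modulo $m$th powers.
\end{enumerate}
\end{proposition}

\subsection{Construction of the model}
We use moduli of quiver representations in the sense of King \cite{King}. For $r\geq1$, take the quiver with vertices $(i,j)$, where $0\leq i\leq r$ and $j\in\ZZ/m\ZZ$, and with arrows
$$y_{ij}:(i,j)\to(i,j+1),\qquad z_{ij}:(0,j)\to(i,j)\quad(i\geq1).$$
Let $V_r$ be the affine space with the arrows as coordinates. The torus $\TT_r=\Gm^{(r+1)m}/\Gm$ acts on it by rescaling at the vertices. The ring of invariants is generated by the oriented cycles $c_i=\prod_jy_{ij}$. Thus we have a flat map $c:V_r\to\Aff^{r+1}$ with geometrically reduced fibres. The shift $\sigma:j\mapsto j+1$ acts on $V_r$, preserves $c$ and normalises $\TT_r$.

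\begin{lemma}\label{l:quiver}
There is a $\sigma$-stable open set $V_r^\circ\subset V_r$, defined by conditions on which coordinates vanish and containing all points with no zero coordinate, such that $V_r^\circ$ is a $\TT_r$-torsor over a variety that is projective and surjective over $\Aff^{r+1}\setminus\{0\}$.
\end{lemma}

\begin{proof}
Give the vertex $(i,j)$ the weight $\theta_i$, where $\theta_i=(2m)^i$ for $i\geq1$ and $\theta_0=-\sum_{i\geq1}\theta_i$. By King's criterion, a point is semistable if and only if $\theta(J)\geq0$ for every set $J$ of vertices closed under its non-zero arrows. It is stable if and only if equality occurs only for the empty set and the full set. Let $V_r^\circ$ consist of the semistable points with $c\neq0$.

If $J$ has $J_i$ vertices in row $i$, then $\theta(J)=\sum_{i\geq1}(2m)^i(J_i-J_0)$. This vanishes only when all the $J_i$ are equal. If $c_i\neq0$, a closed set has $J_i\in\{0,m\}$. Hence all points of $V_r^\circ$ are stable. The non-zero arrows of a stable point form a connected graph, so its stabiliser is trivial. Points with no zero coordinate are stable, since a closed set that meets row $0$ then contains every vertex. The lemma now follows from geometric invariant theory.
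\end{proof}

The fibre of $V_r^\circ$ over a point with no zero coordinate is smooth and geometrically integral. If only $c_i$ vanishes, the fibre has $m$ geometrically integral components $y_{ij}=0$, which $\sigma$ permutes transitively. Where no coordinate vanishes, the quotient by $\TT_r$ is the torus with coordinates $c_0$ and
\begin{equation}\label{e:w}
w_{ij}=\frac{y_{ij}z_{ij}}{y_{0j}z_{i,j+1}}\quad(i\geq1),\qquad\text{and we have}\quad\prod_jw_{ij}=c_i/c_0 .
\end{equation}

We also need functorial resolution of singularities \cite[Thm.~3.36, Prop.~3.9.1]{Kol}. It is projective, is an isomorphism over the smooth locus, and commutes with smooth morphisms and group actions.

\begin{proof}[Proof of Proposition \ref{p:model}]
\emph{A smooth cover.} Let $C\subset\PP^3$ be the smooth curve
$$s_2^m=s_1^m-2^ms_0^m,\qquad s_3^m=s_1^m-s_0^m .$$
The map $u=(s_1/s_0)^m$ is a Galois cover of $\PP^1$, branched over $\Sigma$, with group $G=\mu_m^3$ acting on $s_1,s_2,s_3$. This group acts on $m$th roots of $\phi_1$ and $\phi_2$ through $\chi_1(g)=g_1$ and $\chi_2(g)=g_1g_2g_3^{-1}$. Note that $\chi_2$ is injective on each inertia group.

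Put $c_0'=x_0$, and $c_i'=a_is_0^m-b_is_1^m$ for $1\leq i\leq n+1$. By Bertini's theorem, at each point of $\PP^n\times C$ those of $\ell_0,\dots,\ell_n,c'_0,\dots,c'_{n+1}$ that vanish have independent differentials. In particular the $c_i'$ have no common zero. Let $\widehat S$ be the product of the punctured affine cones over $\PP^n$ and $C$, and let
$$Z=\{(\x,\mathbf s,v,v')\in\widehat S\times V_n^\circ\times V_{n+1}^\circ:\ c(v)=(\ell_i),\ c(v')=(c_i')\}.$$
This is smooth by the Jacobian criterion. We put primes on the coordinates of $v'$.

Let $(\lambda,\nu)\in\Gm^2$ act as follows: $\lambda$ multiplies $\x$ and all the $y_{i0}$ and $y'_{i0}$, while $\nu$ multiplies $\mathbf s$ and all the $y'_{ij}$ with $i\geq1$. Then $\TT=\TT_n\times\TT_{n+1}\times\Gm^2$ acts freely on $Z$. By Lemma \ref{l:quiver} and descent, $Z/\TT$ is projective over $\PP^n\times C$. Let $G$ act on $v$ through $\chi_1$ and on $v'$ through $\chi_2$, with $\zeta$ acting as $\sigma$. This action normalises $\TT$, because scaling all the $y_{i0}$ differs from scaling all the $y_{i1}$ by an element of $\TT_r$.

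Let $Q$ be a smooth projective compactification of the torus $\prod_jt_j=\prod_jt_j'$ in $\Gm^{2m}$, equivariant for the torus and for the two cyclic shifts. Let $\TT$ and $G$ act on $(t_j,t_j')$ as they do on $(y_{0j},y'_{0j})$. Then
$$\widetilde X=(Z\times Q)/\TT$$
is a smooth projective geometrically integral $G$-variety. It is flat over $\PP^n\times C$, with geometrically reduced fibres. Let $X$ be the functorial resolution of $\widetilde X/G$. Away from $\Sigma$ the action of $G$ is free, and $X$ is the twist of $\widetilde X$ by the cover $C\to\PP^1$. Normalise $s_0=1$ and use the coordinates $w_{ij}$, $w'_{ij}$, $t_j/y_{0j}$ and $t'_j/y'_{0j}$. The twist turns products over $j$ into norms, so \eqref{e:w} gives \eqref{e:system}. Together with the description of the fibres of $V_r^\circ$, this proves (b).

\emph{Fixed loci.} We claim that $\widetilde X^g\to\PP^n$ is flat for each $g\in G$. Work over $\bar k$. A fixed point of $g$ lifts to a point $p\in Z\times Q$ fixed by $\tau=tg$, for some $t\in\TT$. Since $\TT$ acts freely, $\tau$ has the same order as $g$. The map $Z^\tau\times Q^\tau\to\widetilde X^g$ is smooth at $p$, as one sees by taking invariants of tangent spaces. It therefore suffices to show that $Z^\tau$ is flat over $\PP^n$.

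Since $\tau$ fixes the non-zero vector $\x$, the $\lambda$-component of $t$ is trivial. So $\widehat S^\tau$ is a product with first factor $\Aff^{n+1}\setminus\{0\}$, and is flat over $\PP^n$. On each of $V_n$ and $V_{n+1}$, the map $\tau$ is monomial and permutes the coordinates in cycles of length $e$, where $e$ is the order of the relevant $\chi_h(g)$. Moreover $\tau^e$ acts trivially. On $V_n$ this holds because $\tau^e$ acts as an element of $\TT_n$ fixing a stable point. On $V_{n+1}$ it holds because $g$ lies in an inertia group, so that $e$ is the order of $g$. Hence $V_r^\tau$ is an affine space with one coordinate for each cycle, and the $c_i$ restrict to non-constant monomials in disjoint sets of variables. Thus $V_r^\tau\to\Aff^{r+1}$ is flat. By base change $Z^\tau\to\widehat S^\tau$ is flat, which proves the claim.

\emph{Fibres of $\pi$.} Put $\rho=\dim X-n$. We show that the part of any geometric fibre of $\pi$ lying over $\Sigma$ has dimension less than $\rho$. For the points of $\widetilde X$ with trivial stabiliser this follows from flatness over $\PP^n\times C$. Any other stabiliser is cyclic, say $\langle g\rangle$. Near such a point, $\widetilde X/G$ is \'etale locally $\widetilde X^g\times(W/\langle g\rangle)$, where $W$ is the normal space to $\widetilde X^g$. By functoriality, the fibre of the resolution over this point has dimension at most $\dim W-1$. By the claim, the points in question in a fibre over $\PP^n$ form a set of dimension at most $\rho-\dim W$. This gives the required bound.

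It follows that all fibres of $\pi$ have pure dimension $\rho$, and that $u\notin\Sigma$ is dense in each. So $\pi$ is flat. Its geometric fibres are Cohen--Macaulay and generically reduced, hence reduced.

Over a point of $\PP^n$ of codimension at most $1$, at most one of $x_0,\ell_0,\dots,\ell_n$ vanishes, and no $c_i'$ with $i\geq1$ vanishes identically on $C$. The geometric fibre of $\widetilde X$ is flat over $C$, so it has either one component or $m$ components permuted transitively by $G$. This proves (a). Over $x_0=0$, each component has stabiliser $\ker\chi_2$ and geometrically integral generic fibre over $C$. So the subfield of functions on the geometric fibre of $\pi$ that are algebraic over $u$ is generated by $u$ and $\phi_2^{1/m}$. In this field $u$ has order $m$ modulo $m$th powers, which proves (c).
\end{proof}

\subsection{The Brauer group}
Write $(\cdot,\cdot)$ for the symbol of degree $m$, and put $A=(u,\ell_0/x_0)$. By \eqref{e:system} we have $A=(u,\ell_i/x_0)$ for every $i$.

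\begin{lemma}\label{l:val}
Take a solution of \eqref{e:system} in a field with a discrete valuation $w$. If $\min_iw(x_i)=0$, $w(2m)=0$ and $m\mid w(x_0)$, then $A$ is unramified at $w$.
\end{lemma}

\begin{proof}
If $w(u)=0$, choose $i$ with $w(\ell_i)=0$. The residue of $(u,\ell_i/x_0)$ is then trivial. If $w(u)\neq0$, then $\phi_2/\phi_1$ is congruent to $2^m$ or $1$, and so is an $m$th power in the completion. The last equation in \eqref{e:system} then shows that $\ell_0/x_0$ is a value of $\Nm_1$. So $A$ vanishes over the completion.
\end{proof}

In particular $A\in\Br X_\eta$. By Proposition \ref{p:model}(c), its residue along $x_0=0$ has order $m$, even geometrically. So $A$ has order $m$ modulo $\Br K$.

\begin{lemma}\label{l:brauer}
Let $F\supset k$ be a field and let $P=(1:x_1:\dots:x_n)\in U(F)$. Suppose that the values at $P$ of the forms in $\mathscr L$ are non-zero and freely generate a $\ZZ/m\ZZ$-submodule of $F^*/F^{*m}$. Then $X_P(F)\neq\emptyset$, and $\Br X_P$ is generated by $\Br F$ and $A$. If $F=k$, then $X_P(k)$ is dense in $X_P(\A_k)^{\Br}$.
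\end{lemma}

\begin{proof}
For $u=\epsilon^m$, both $\phi_1$ and $\phi_2$ are $m$th powers in $F((\epsilon))$. So $X_P$ has a point over this field, and hence over $F$ by properness.

We use the following standard fact. Let $V\to\PP^1$ be a surjection from a smooth projective variety, and suppose that a Brauer class $\gamma$ of the function field of $\PP^1$ pulls back to $\Br V$. Then the residue of $\gamma$ at a closed point is split by the field of constants of any component of multiplicity one of the fibre. If the point is rational with local parameter $\epsilon$, and there is a section over $L((\epsilon))$, then there is such a component with field of constants inside $L$.

First regard $u\notin\Sigma$ as fixed in a field $F'\supset F$, with no $a_i-b_iu$ vanishing. Fibre the variety \eqref{e:system} by $\lambda=\Nm_2(\xi_0')$. The generic fibre is birational to a product of Severi--Brauer varieties, so each unramified Brauer class comes from some $\gamma\in\Br F'(\lambda)$. The fibres over $\Gm$ are geometrically integral, so $\gamma$ is unramified there. There is a section over $F'(\phi_1^{1/m},\phi_2^{1/m})$, so the residue at $0$ lies in $\langle\phi_1,\phi_2\rangle$. We may remove it using $(\phi_1,\lambda/\ell_0)$ and $(\phi_2,\lambda)$, which vanish on \eqref{e:system}. Then $\gamma\in\Br\Aff^1_{F'}=\Br F'$. Thus the Brauer group of the fibre over $u$ comes from $F'$.

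Taking $F'=F(u)$, we see that any element of $\Br X_P$ comes from some $\gamma\in\Br F(u)$. The points $e_i=a_i/b_i$ are distinct and lie outside $\Sigma$. By Proposition \ref{p:model}(b), the class $\gamma$ is unramified away from $\Sigma$ and the $e_i$, and its residue at $e_i$ lies in $\langle\phi_2(e_i)\rangle$. We remove these residues using the classes $(\phi_2,a_i-b_iu)$, which vanish on $X_P$.

At each point of $\Sigma$ there is a section over $L((\epsilon))$, where $L$ is obtained from $F$ by adjoining $m$th roots of the following elements:
$$
\begin{array}{c|cccc}
u&0&\infty&1&2^m\\ \hline
&\ell_i,\ a_i&\ell_i,\ b_i&a_i-b_i&a_i-2^mb_i
\end{array}
$$
At $\infty$ we use that $-u$ is a value of $\Nm_2$. At $1$ and $2^m$ we use that $\phi_1$ is an $m$th power in $F((\epsilon))$. By Faddeev's reciprocity law the four residues have product $1$. By independence, the residues at $1$ and $2^m$ are therefore trivial, and that at $0$ lies in $\langle\ell_0,\dots,\ell_n\rangle$. So modulo $\Br F$ the class $\gamma$ is a combination of the $(u,\ell_i)$, each of which equals $A$ on $X_P$.

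Finally let $F=k$. All but finitely many fibres of $X_P\to\PP^1$ over rational points are smooth compactifications of torsors under tori, with constant Brauer group. They satisfy the Hasse principle and weak approximation by Sansuc \cite[\S8]{Sansuc}. The non-split fibres lie over rational points, and each has a component of multiplicity one whose field of constants is abelian over $k$. For a smooth projective variety fibred over $\PP^1$, these conditions imply that the rational points are dense in the Brauer--Manin set. For $k=\QQ$ this is \cite[Thm.~3.3]{HSW}. It is deduced there from \cite[Thm.~3.1]{HSW}, which Kai \cite{Kai} has extended to all number fields.
\end{proof}

\subsection{Proof of Theorem \ref{t:sharp}}
The variety $X_{\bar\eta}$ is fibred over $\PP^1$ in rational varieties. It is therefore rationally connected \cite{GHS}, and its Picard group is torsion-free. Flatness, (2) and (3) follow from Proposition \ref{p:model}(a).

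Lemma \ref{l:brauer} with $F=K$ gives (7) and $\Br X_\eta/\Br K\cong\ZZ/m\ZZ$. It also gives a rational section of $\pi$. This implies (1). The section is defined in codimension $1$, so it gives an equivariant retraction $\Pic\bar X\to\Pic\PP^n_{\bar k}$, whence (6).

Suppose that $jA+\gamma\in\Br X$ with $\gamma\in\Br K$. The geometric residue along $x_0=0$ shows that $m\mid j$. Then $\gamma\in\Br\PP^n=\Br k$ by (2). The same argument works over $\bar k$. This gives (5), and also (4), since $\HH^3(k,\Gm)=0$.

It remains to count. For each $\ell\in\mathscr L$, choose a different large prime and a congruence condition on $\x$ modulo its square, with $x_0\equiv1$, forcing $\ell(\x)$ to have valuation $1$ and the other forms in $\mathscr L$ to be units. This is possible because the forms are pairwise non-proportional. Require also that $\x\equiv(1,0,\dots,0)$ modulo a high power of $2m$. Let $\fm$ be the resulting modulus.

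Consider the vectors $\x\in\fo^{n+1}$ satisfying these congruences, with $x_0=z^m$ for some $z\in\fo$, with $x_1$ coprime to $z$, and with $x_1,\dots,x_n$ totally positive. Let $P$ be the corresponding point, and suppose that $P\in U$. Then Lemma \ref{l:brauer} applies. At archimedean places and places dividing $2m$, the element $\ell_0/x_0$ is an $m$th power, so $A$ vanishes on $X_P(k_v)$. At the other places, $A$ vanishes on the dense open set \eqref{e:system} by Lemma \ref{l:val}, and so everywhere by continuity. Hence $X_P$ is unobstructed, has a rational point, and satisfies weak approximation.

There are $\gg B^{1/m}$ ideals of norm at most $B^{1/m}$ in the trivial ray class modulo $\fm$. For each, fix one generator $z\equiv1\bmod\fm$ with $\|z\|\ll B^{1/(md)}$. Then take $\|x_i\|\leq B^{1/d}$ for $i\geq1$. The lattice $z\fm$ has a fundamental domain of diameter $O(B^{1/(md)})$, so there are $\gg B^n\varphi(z)/\Nm(z)$ choices for $x_1,\dots,x_n$. The function $\Nm\mathfrak a/\varphi(\mathfrak a)$ has bounded mean over ideals. So Cauchy's inequality gives $\gg B^{n+1/m}$ vectors in all. They are primitive and define distinct points of height $O(B)$, of which only $O(B^n)$ lie outside $U$. This completes the proof. \qed

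\section{Proof of Theorems \ref{t:crit} and \ref{t:power} --- strategy}\label{s:strategy}

Let $\pi$ be a family and put $Y=X^\sm\times_{\PP^n}X^\sm$. This is an integral variety, smooth over $\PP^n$. We call $P\in U(k)$ \emph{exceptional} if $X_P$ is unobstructed. The argument has four steps.

\subsubsection*{Step 1}
In \S\ref{s:generic} we construct a homomorphism $\delta:\sB\to\Br Y_U$. Its values vanish on the diagonal and satisfy
\begin{equation}\label{e:vanish}
\delta(\alpha)(y)=0\quad\text{for all $y\in Y_P(k_v)$ and all places $v$, if $P$ is exceptional.}
\end{equation}

\subsubsection*{Step 2}
In \S\ref{s:purity} we show that classes outside $\sB_0$ are ramified.

\begin{proposition}\label{p:purity}
Assume (ii) and (iii). If $\delta(\alpha)\in\Br Y$, then $\alpha\in\sB_0$.
\end{proposition}

\subsubsection*{Step 3}
In \S\ref{s:local} we turn ramification into conditions on exceptional points. No hypothesis on the other fibres is needed here.

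\begin{proposition}\label{p:local}
Suppose that $\delta(\alpha)$ has a residue of order $e>1$ along a prime divisor $E\subset Y$. Let $f\in\fo[\x]$ be an irreducible form defining the prime divisor $D\subset\PP^n$ below $E$.
\begin{enumerate}[label=(\alph*)]
\item There are sets $\Omega_\fp\subset(\fo/\fp^2)^{n+1}$, whose densities have divergent sum, such that no $\x\in\fo^{n+1}$ representing an exceptional point reduces into any $\Omega_\fp$.
\item Suppose that the fibre of $\pi$ over the generic point of $D$ is geometrically integral. Then there is a form $g\in\fo[\x]$, coprime to $f$, with the following property. If $\x\in\fo^{n+1}$ represents an exceptional point, then $e\mid v_\fp(f(\x))$ for all $\fp\nmid g(\x)$.
\end{enumerate}
\end{proposition}

\subsubsection*{Step 4}
In \S\ref{s:count} we prove the following estimate. Irreducibility and coprimality are understood in $k[\x]$.

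\begin{proposition}\label{p:count}
Let $f_1,\dots,f_r\in\fo[\x]$ be pairwise non-proportional irreducible forms, and let $g_i\in\fo[\x]$ be a form coprime to $f_i$. Let $m_1,\dots,m_r\geq2$ be integers with least common multiple $m$. Then there are $O(T^{d(n+1/m)})$ vectors $\x\in\fo^{n+1}$ with $\|\x\|\leq T$ and $\prod f_i(\x)\neq0$ such that
$$m_i\mid v_\fp(f_i(\x))\quad\text{for all $i$ and all $\fp\nmid g_i(\x)$.}$$
\end{proposition}

\begin{proof}[Proof of Theorems \ref{t:crit}(a) and \ref{t:power}]
Every point of height at most $B$ has a representative $\x\in\fo^{n+1}$ with $\|\x\|\ll B^{1/d}$ (see \cite[\S13.4]{Serre}). Let $\alpha\in\sB\setminus\sB_0$. By Proposition \ref{p:purity} and purity for the Brauer group, $\delta(\alpha)$ is ramified along some divisor of $Y$. Let $\omega_\fp$ be the density of $\Omega_\fp$ in Proposition \ref{p:local}(a). The Chinese remainder theorem gives
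$$\limsup_{B\to\infty}B^{-n-1}N(\pi,B)\ll\prod_{\Nm\fp\leq M}(1-\omega_\fp)$$
uniformly in $M$, and the product tends to $0$. A positive proportion of the fibres are everywhere locally soluble, by \cite[Thm.~1.3]{BBL}. This proves Theorem \ref{t:crit}(a).

Now assume (2), and let $\alpha$ have order $m$ modulo $\sB_0$. Each prime divisor of $\PP^n$ has just one prime divisor of $Y$ above it. Let $m_1,\dots,m_r$ be the orders of the non-zero residues of $\delta(\alpha)$, and let $m'$ be their least common multiple. Then $\delta(m'\alpha)$ is unramified, so $m\mid m'$ by Proposition \ref{p:purity}. Propositions \ref{p:local}(b) and \ref{p:count} give $N(\pi,B)\ll B^{n+1/m'}\leq B^{n+1/m}$.
\end{proof}

\section{The generic Brauer group and residues}\label{s:alg}

\subsection{The difference class}\label{s:generic}
Write $\mu=\QZ(1)$. Let $V$ be a smooth projective geometrically integral variety over a field $F$ of characteristic $0$, with $\Pic\bar V$ torsion-free. Let $\Gamma$ be the absolute Galois group of $F$. Then $\Pic\bar V$ is finitely generated and $\HH^1(\bar V,\mu)=0$. Define
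$$\sB(V)=\HH^2(\bar V,\mu)^\Gamma\big/\big((\Pic\bar V)^\Gamma\otimes\QZ\big).$$
As $\Pic V$ has finite index in $(\Pic\bar V)^\Gamma$, we may equally divide by the image of $\Pic V\otimes\QZ$. The Kummer and Hochschild--Serre sequences therefore give an exact sequence
\begin{equation}\label{e:HS}
\Br F\to\Br V\to\sB(V)\xrightarrow{d_3}\HH^3(F,\mu).
\end{equation}
The map $d_3$ vanishes if $V(F)\neq\emptyset$. It also vanishes if $F$ is a number field, for then $\HH^3(F,\mu)=\HH^3(F,\Gm)=0$. Moreover $\sB(V)$ contains
$$(\Pic\bar V\otimes\QZ)^\Gamma\big/\big((\Pic\bar V)^\Gamma\otimes\QZ\big)=\HH^1(F,\Pic\bar V).$$

The group $\sB(V)$ is unchanged by a field extension in which $F$ is algebraically closed. Applying this to $k(X)/K$ shows that $\sB=\sB(X_\eta)$, and so $\sB$ contains both groups in (7). Applying it to $k(\Aff^{n+1})/K$ gives the map $\Br\widehat X\to\sB$ of the introduction.

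Represent $\alpha\in\sB$ by an invariant element of $\HH^2(X_{\bar\eta},\mu)$, also denoted by $\alpha$. It extends to a section of the local system $\mathrm R^2\pi_*\mu$ on $U$. The projection $p_2:Y_U\to X_U$ has the diagonal as a section, and $\mathrm R^1p_{2*}\mu=0$. By the Leray spectral sequence, there is a unique class
$$\tilde\alpha\in\HH^2(Y_U,\mu)$$
that vanishes on the diagonal and maps to $\pi^*\alpha\in\HH^0(X_U,\mathrm R^2p_{2*}\mu)$. Let $\delta(\alpha)$ be its image in $\Br Y_U$.

The construction commutes with base change. By uniqueness, if $\alpha$ lifts to a class $a$ in the cohomology of the total space after some base change, then $\tilde\alpha=p_1^*a-p_2^*a$ there. In particular $\delta$ kills $\Pic X_\eta\otimes\QZ$, so it is well defined on $\sB$. For $P\in U(k)$ such a lift exists on $X_P$, since $\HH^3(k,\mu)=0$. Thus $\delta(\alpha)$ restricts to $p_1^*A-p_2^*A$ for some $A\in\Br X_P$. If $X_P$ is unobstructed, then $A$ is constant on each $X_P(k_v)$. This proves \eqref{e:vanish}.

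\subsection{Unramified classes}\label{s:purity}
For a smooth $k$-variety $W$ we use the complex of residues
\begin{equation}\label{e:gersten}
\Br k(W)\to\bigoplus_{w\in W^{(1)}}\HH^1(k(w),\QZ)\to\bigoplus_{w\in W^{(2)}}\HH^0(k(w),\QZ(-1)).
\end{equation}
It is compatible with smooth pull-back \cite[Prop.~4.6]{Rost}. By homotopy invariance \cite[Prop.~8.6]{Rost} it is exact when $W$ is an affine space. The same result shows that a class in $\HH^3(K,\mu)$ with no residues on $\Aff^n$ comes from $\HH^3(k,\mu)=0$.

\begin{proof}[Proof of Proposition \ref{p:purity}]
Let $D\subset\PP^n$ be a prime divisor with function field $\kappa$. The fibre of $X^\sm$ over its generic point is a disjoint union of smooth integral $\kappa$-varieties. By (ii) one of them, say $E$, is geometrically integral.

We first show that $d_3\alpha\in\HH^3(K,\mu)$ is unramified at $D$. Let $R$ be the henselisation of the local ring at $D$, and let $R'$ be the strict henselisation, with fraction field $K'$. Let $\sX$ be obtained from $X^\sm_R$ by deleting the components of the special fibre other than $E$, and put $\sX'=\sX_{R'}$.

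Since $K'$ has cohomological dimension $1$, the class $\alpha$ lifts uniquely to $a\in\HH^2(X_{K'},\mu)$. By uniqueness $a$ is invariant under the Galois group of $\kappa$. Choose $y\in\sX'(R')$. Pulling back $\tilde\alpha=p_1^*a-p_2^*a$ along $(\mathrm{id},y)$ gives $a$. Since $\delta(\alpha)\in\Br Y$, the residue of $a$ along $\bar E$ is zero. Consider the Gysin sequence
\begin{multline*}
0\to\HH^1(\sX',\mu)\to\HH^1(X_{K'},\mu)\to\HH^0(\bar E,\QZ)\\
\to\HH^2(\sX',\mu)\to\HH^2(X_{K'},\mu)\to\HH^1(\bar E,\QZ).
\end{multline*}
We have $\HH^1(X_{K'},\mu)=\HH^1(K',\mu)$, and this maps isomorphically to $\HH^0(\bar E,\QZ)=\QZ$. Hence $\HH^1(\sX',\mu)=0$, and $a$ comes from a unique, and so invariant, element of $\HH^2(\sX',\mu)$. The Hochschild--Serre spectral sequence for $\sX'\to\sX$ sends this element to a class in $\HH^3(\kappa,\mu)=\HH^3(R,\mu)$. By functoriality that class agrees with $d_3\alpha$ over the fraction field of $R$. So $d_3\alpha$ is unramified at $D$.

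As $D$ was arbitrary, $d_3\alpha=0$. By \eqref{e:HS}, the class $\alpha$ comes from some $A\in\Br X_\eta$, and then $\delta(\alpha)=p_1^*A-p_2^*A$. For each component $E'$ of the fibre of $X^\sm$ over the generic point of $D$, it follows that
$$p_1^*\partial_EA=p_2^*\partial_{E'}A\quad\text{in }\HH^1(E\times_\kappa E',\QZ).$$
Take $E'=E$ and restrict to a geometric fibre of $p_2$. This shows that $\partial_EA$ is geometrically trivial, and so comes from some $\chi_D\in\HH^1(\kappa,\QZ)$. For general $E'$ the map $p_2^*$ is injective, because $E$ is geometrically integral. So $\partial_{E'}A$ also comes from $\chi_D$. Almost all the $\chi_D$ are zero.

Thus the residues of $A$ on $X^\sm$ are the pull-back of the element $(\chi_D)$ of the middle term of \eqref{e:gersten} for $\PP^n$. By (iii), pull-back to $X^\sm$ is injective on the last term. Hence $(\chi_D)$ is a cocycle. Its pull-back to $\Aff^{n+1}\setminus\{0\}$ is a cocycle on $\Aff^{n+1}$. Indeed, for $n\geq2$ the origin has codimension at least $3$, while for $n=1$ each $\chi_D$ is constant along a line and so has no residue at the origin. Therefore this pull-back is the family of residues of some $\gamma\in\Br k(\Aff^{n+1})$. Then $A-\gamma$ lies in $\Br\widehat X$ and maps to $\alpha$.
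\end{proof}

\begin{proof}[Proof of Corollary \ref{c:BBL}]
Flatness and (3) imply (iii). By Theorem \ref{t:power} it suffices to show that $\Br\widehat X$ comes from $\Br k$. By flatness and (2), the complement of $X^\sm$ has codimension at least $2$. So we may replace $\widehat X$ by the whole $\Gm$-torsor $W\to X$ attached to $L=\pi^*\mathscr O(1)$.

A class in $\HH^1(\bar X,\QZ)$ is trivial on $X_{\bar\eta}$, so it comes from $\bar k(\PP^n)$. It is unramified on $\PP^n_{\bar k}$ by (2), and is therefore zero. Now $W$ is the complement of the zero section in a line bundle over $X$. This gives an exact sequence $\Br\bar X\to\Br\bar W\to\HH^1(\bar X,\QZ)$, so $\Br\bar W=0$ by (5). Since $L$ has infinite order, $\bar k[W]^*=\bar k^*$ and $\Pic\bar W=\Pic\bar X/\ZZ L$. By (4) and (6) we get $\HH^1(k,\Pic\bar W)=0$. Hence $\Br W$ comes from $\Br k$.
\end{proof}

\subsection{Evaluation at primes of bad reduction}\label{s:local}

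\begin{proof}[Proof of Proposition \ref{p:local}]
The divisor $D$ lies in the complement of $U$. Choose an open set $V\subset Y$ meeting $E$ such that $V\cap E$ is smooth and is the preimage of $D$ in $V$, and such that $V\setminus E\subset Y_U$. Spread this out over $\fo_S$, for a finite set of places $S$ containing the primes that divide the order of $\delta(\alpha)$. We obtain a smooth morphism $\sV\to\PP^n_{\fo_S}$, in which the preimage $\sE$ of $\sD=\{f=0\}$ is smooth over $\fo_S$, and an extension of $\delta(\alpha)$ to $\Br(\sV\setminus\sE)$. Its residue $\chi\in\HH^1(\sE,\QZ)$ defines a connected cyclic \'etale cover $\sE'\to\sE$ of degree $e$.

Let $\fp\notin S$, and let $\x\not\equiv0\bmod\fp$ represent an exceptional point $P$. Suppose that $\bar y\in\sE(\FF_\fp)$ lies above the reduction of $P$. By Hensel's lemma, $\bar y$ lifts to a point $y\in\sV(\fo_\fp)$ above $P$. This point meets $\sE$ with multiplicity $v_\fp(f(\x))$. Under pull-back a residue is multiplied by this multiplicity \cite[\S3.7]{CTS}. So \eqref{e:vanish} gives
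\begin{equation}\label{e:eval}
v_\fp(f(\x))\,\chi(\Frob_{\bar y})=0 .
\end{equation}

(a) Write $q=\Nm\fp$. The number of $\bar y\in\sE(\FF_\fp)$ with $\chi(\Frob_{\bar y})\neq0$ is
$$\#\sE(\FF_\fp)-e^{-1}\#\sE'(\FF_\fp)=:\beta_\fp\,q^{\dim E}.$$
Both schemes have irreducible generic fibre over $k$. The Lang--Weil estimate and the prime ideal theorem, applied to their fields of constants, therefore give
$$\sum_{q\leq M}\beta_\fp/q=(1-1/e)\log\log M+O(1).$$
Each fibre of $\sE\to\sD$ has $O(q^{\dim E-n+1})$ points. So these $\bar y$ lie above $\gg\beta_\fp q^{n-1}$ points of $\sD(\FF_\fp)$, all of which are smooth. Let $\Omega_\fp$ consist of the $\x$ modulo $\fp^2$ that reduce to one of these points and satisfy $v_\fp(f(\x))=1$. Its density is $\gg\beta_\fp/q$, and \eqref{e:eval} gives the required property. For $\fp\in S$ take $\Omega_\fp=\emptyset$.

(b) Let $\kappa=k(D)$, and let $E_0$ be the fibre of $X^\sm$ over the generic point of $D$. The residue $\chi$ lies in $\HH^1(E_0\times_\kappa E_0,\QZ)$. It vanishes on the diagonal, since $\delta(\alpha)$ does. If $j\chi$ is geometrically trivial, then it comes from $\HH^1(\kappa,\QZ)$. This group injects into $\HH^1(E_0,\QZ)$, so $j\chi=0$. Hence $\chi$ has order $e$ geometrically, and the generic fibre of $\sE'\to\sD$ is geometrically integral.

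The same is then true of the fibres over a dense open set $\sD^\circ\subset\sD$. Enlarge $S$ and shrink $\sD^\circ$. By the uniform Lang--Weil estimate \cite[Lem.~3.6]{BBL}, every twist of a fibre of $\sE'$ over a point of $\sD^\circ(\FF_\fp)$ then has an $\FF_\fp$-point. So above each such point there is some $\bar y$ for which $\chi(\Frob_{\bar y})$ has order $e$.

Choose a form $g$ of positive degree, coprime to $f$, which vanishes on $\sD\setminus\sD^\circ$ and modulo every prime in $S$. If $\fp\nmid g(\x)$, then either $v_\fp(f(\x))=0$ or $\x$ reduces into $\sD^\circ$. In the second case \eqref{e:eval} gives $e\mid v_\fp(f(\x))$.
\end{proof}

\section{The determinant method and the sieve}\label{s:count}

\subsection{Power values in one variable}
We need a bound with no factor $T^\varepsilon$ and with a saving from a congruence condition. For non-zero $R\in\fo$ put $b(R)=\prod_{\fp\mid R}(\Nm\fp)^{1/\Nm\fp}$.

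\begin{lemma}\label{l:det}
Fix $m\geq2$ and $D\geq1$. Let $T\geq2$, and let $F\in\fo[t]$ have degree at most $D$ and coefficients of size at most $T^D$. Let $R\in m\fo$ be non-zero, and suppose that $y^m-F(t)$ is absolutely irreducible modulo every $\fp\nmid R$. Let $\fr$ be an ideal dividing $R$.

Let $\sT$ be a set of elements $t\in\fo$ with $\|t\|\leq T$, all congruent modulo $\fr$. Suppose that the values $F(t)$, for $t\in\sT$, are non-zero and have the same class in $k^*/k^{*m}$, and that $m\mid v_\fp(F(t))$ for all $\fp\nmid R$. Then
$$\#\sT\ll_{k,m,D}b(R)\,(T^d/\Nm\fr)^{1/m}+\log T .$$
\end{lemma}

\begin{proof}
We may assume that $\#\sT>m+mD$. In particular $\Nm\fr\ll T^d$. Fix $t_0\in\sT$ and put $c=F(t_0)^{m-1}$. For each $t\in\sT$ choose $y\in\fo$ with $y^m=cF(t)$. Then $\|y\|\leq T^{O(1)}$.

Let $J\geq1$ be maximal with $mJ+mD<\#\sT$, and put $s=mJ$. It suffices to bound $s$. Consider the $s$ monomials $t^iy^j$ with $0\leq i<J$ and $0\leq j<m$. Since $y^m-cF(t)$ is irreducible, a non-zero linear combination of them has a non-zero norm in $k[t]$. This norm has degree less than $s+mD$, so the combination cannot vanish at all our points. Hence we can choose $s$ of the points at which the determinant $\Delta$ of the monomials is non-zero. The exponents of $t$ sum to $s(J-1)/2$, so
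\begin{equation}\label{e:upper}
\log|\Nm\Delta|\leq\tfrac12s(J-1)\log T^d+O(s\log(sT)).
\end{equation}
Replacing $t^i$ by $(t-t_0)^i$ does not change $\Delta$. Therefore $\fr^{s(J-1)/2}$ divides $\Delta$.

Let $\fp\nmid R$ have norm $q$ and uniformiser $\varpi$. We have $m\mid v_\fp(c)$. Dividing $y$ by $\varpi^{v_\fp(c)/m}$ does not increase $v_\fp(\Delta)$, so we may suppose that $c$ is a unit at $\fp$. Group the $s$ points by their reductions on the curve $y^m=cF(t)$ over $\FF_\fp$. Consider a group with $a$ members, one of which is $(t_1,y_1)$.

If $F(t_1)$ is a unit, then on this group $y$ is a power series in $t-t_1$ over $\fo_\fp$. So each $a\times a$ minor formed from the group has valuation at least $a(a-1)/2$. In any case the monomials are $\fo_\fp$-linear combinations of the functions $(t-t_1)^ly^j$ with $j<m$. So each such minor has valuation at least $\sum_{l<a}\lfloor l/m\rfloor$. Give the group weight $w=1$ in the first case and $w=m$ otherwise. The valuation is then at least $a^2/(2w)-a$.

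By the Weil bound, the sum of the weights is at most $q+O(q^{1/2})$. Laplace expansion and Cauchy's inequality now give
$$v_\fp(\Delta)\geq\tfrac12s^2\big(q^{-1}-O(q^{-3/2})\big)-s .$$
Multiply by $\log q$ and sum over $\fp\nmid R$ with $q\leq s$. By the estimates of Mertens and Chebyshev for prime ideals,
$$\log|\Nm\Delta|\geq\tfrac12s(J-1)\log\Nm\fr+\tfrac12s^2\big(\log s-\log b(R)\big)-O(s^2).$$
Comparing this with \eqref{e:upper}, and using $(J-1)/s=1/m-1/s$, we obtain
$$\log s\leq\log b(R)+\frac1m\log(T^d/\Nm\fr)+O\Big(1+\frac{\log T}{s}\Big).$$
Either $s\leq\log T$ or the error term is bounded. The lemma follows.
\end{proof}

\subsection{Proof of Proposition \ref{p:count}}
Put $f=\prod f_i$ and $F=\prod f_i^{m/m_i}$, and write $\x=(t,\x')$. After a change of variables in $\mathrm{GL}_{n+1}(\ZZ)$ we may assume that $f(1,0,\dots,0)\neq0$. By taking resultants in $t$, we find a non-zero polynomial $R\in\fo[\x']$, divisible by $mf(1,0,\dots,0)$, which lies in each of the ideals $(f_i,g_i)$ and $(f,\partial f/\partial t)$ of $\fo[\x]$. The vectors with $R(\x')=0$ contribute $O(T^{dn})$.

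Fix $\x'$ with $R(\x')\neq0$. Modulo a prime $\fp\nmid R(\x')$, the polynomial $f(t,\x')$ is separable of full degree. The roots of $F(t,\x')$ thus have the multiplicities $m/m_i$, whose greatest common divisor is $1$. Hence $y^m-F(t,\x')$ is absolutely irreducible modulo $\fp$.

For each $t$ to be counted, let $\fr$ be the product of the primes with $m\nmid v_\fp(F(t,\x'))$. Such a prime divides both $f_i(\x)$ and $g_i(\x)$ for some $i$. So $\fr$ divides $R(\x')$ and $f(t,\x')$. Let $\omega(\fr)$ be the number of primes dividing $\fr$. Given $\fr$, there are $O((\deg f)^{\omega(\fr)})$ possibilities for $t$ modulo $\fr$. By the finiteness of the class group and the unit theorem, there are $O(m^{\omega(\fr)})$ possibilities for the class of $F(t,\x')$ in $k^*/k^{*m}$.

Apply Lemma \ref{l:det} to each possibility and sum over $\fr$. By the divisor bound, the terms $\log T$ contribute $O_\varepsilon(T^\varepsilon)$. Moreover $q^{1/q}=1+O(q^{-1/m})$. So, for a suitable constant $C$, the number of $t$ is
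$$\ll T^{d/m}\prod_{\fp\mid R(\x')}\Big(1+\frac{C}{(\Nm\fp)^{1/m}}\Big)
=T^{d/m}\sum_{\substack{\fr\mid R(\x')\\ \fr\text{ square-free}}}\frac{C^{\omega(\fr)}}{(\Nm\fr)^{1/m}} .$$
The terms with $\Nm\fr>T$ contribute $O(1)$ to the last sum, again by the divisor bound. If $\Nm\fr\leq T$, divide the $\x'$ into residue classes modulo the integer $\Nm\fr$. This shows that $\fr\mid R(\x')$ for $O(T^{dn}(\deg R+1)^{\omega(\fr)}/\Nm\fr)$ vectors with $\|\x'\|\leq T$. Summing over $\x'$, we obtain the bound
$$\ll T^{d(n+1/m)}\sum_{\fr\text{ square-free}}\frac{(C\deg R+C)^{\omega(\fr)}}{(\Nm\fr)^{1+1/m}}\ll T^{d(n+1/m)},$$
as required. \qed

\subsection{Proof of Theorem \ref{t:crit}(b)}
Since $\HH^2(X_\eta,\mathscr O)=0$, the group $\Br X_{\bar\eta}$ is finite, say of order $e$. So $\sB$ is finite. Choose $A_1,\dots,A_r\in\Br\widehat X$ whose images generate it. A non-zero vector $\x$ representing $P\in U$ identifies $X_P$ with a fibre of $\widehat X$. Write $A_i(\x)\in\Br X_P$ for the restriction of $A_i$ to this fibre.

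We first show that the $A_i(\x)$ generate $\Br X_P/\Br k$ for all $P$ outside a thin set. This is a version of Harari's specialisation theorem \cite{Har}. The group $\HH^2(X_{\bar\eta},\mu)$ is generated by $\Pic X_{\bar\eta}\otimes\QZ$ and by its own $e$-torsion, which is finite. So $\pi_1(U)$ acts on it through a finite group. For $P$ outside a thin set, the Galois group of $k$ surjects onto this finite group, and then
$$\HH^2(\bar X_P,\mu)^{\mathrm{Gal}(\bar k/k)}=\HH^2(X_{\bar\eta},\mu)^{\mathrm{Gal}(\bar K/K)}.$$
The right-hand side is generated by lifts of the $A_i$ and by $\Pic X_U\otimes\QZ$. The assertion now follows from \eqref{e:HS}. A thin set contains $o(B^{n+1})$ points of height at most $B$ \cite[\S13.1]{Serre}.

The fibres in codimension $1$ are reduced. So every prime divisor of $X$ contained in $X\setminus X^\sm$ has image of codimension at least $2$ in $\PP^n$. By purity, the $A_i$ extend to the whole pull-back of $X$ over the complement of a closed cone of codimension at least $2$ in $\Aff^{n+1}$. This pull-back is proper over that complement. By (ii) and \cite[Cor.~3.7]{BBL}, for almost all $\fp$ a fibre is soluble at $\fp$ whenever its base point avoids a fixed subscheme of codimension at least $2$ modulo $\fp$.

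Spreading out, we therefore obtain a finite set of places $S$, containing the archimedean ones, and a closed subscheme $\sZ\subset\Aff^{n+1}_\fo$ of codimension at least $2$ containing the origin, with the following property. Let $\x\in\fo^{n+1}$ represent $P\in U(k)$. If $\fp\notin S$ and $\x\bmod\fp\notin\sZ$, then $X_P(k_\fp)$ is non-empty and every $A_i(\x)$ vanishes on it.

Suppose that there is an exceptional point $P_0$, represented by $\x_0\in\fo^{n+1}$. Enlarge $S$ so that each $A_i(\x_0)$ vanishes on $X_{P_0}(k_v)$ for all $v\notin S$, and so that $\sZ(\FF_\fp)\neq\FF_\fp^{n+1}$ for $\fp\notin S$. For $v\in S$, each $A_i(\x_0)$ is constant on $X_{P_0}(k_v)$. The sum of these constant invariants over $v\in S$ is zero.

The map $\pi$ is smooth and proper near $P_0$, and evaluation of a Brauer class is locally constant. So for $v\in S$ and $\x$ close to $\x_0$ in $k_v^{n+1}$, the fibre has a $k_v$-point and $A_i(\x)$ takes the same constant value. For archimedean $v$ this persists when $\x$ is multiplied by a positive real number, by connectedness.

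Let $\Psi$ be a small ball around $\x_0$ in $(k\otimes\mathbb R)^{n+1}$. Consider the $\x\in\fo^{n+1}\cap T\Psi$ that are close to $\x_0$ at the finite places of $S$ and avoid $\sZ$ modulo every other prime. By Ekedahl's sieve \cite[Prop.~3.2, Lem.~3.3]{BBL} there are $\gg T^{d(n+1)}$ of them. They represent points of $U$ of height $O(T^d)$. Two of them representing the same point differ by a unit with bounded conjugates, so each point occurs $O(1)$ times. Each corresponding fibre is everywhere locally soluble, and all of its adelic points are orthogonal to the $A_i(\x)$. Removing the thin set leaves $\gg T^{d(n+1)}$ exceptional points. Hence $N(\pi,B)\gg B^{n+1}$. \qed

\end{document}
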